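\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Dd}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\begin{center}
\vskip 1cm{\LARGE\bf The $\lambda$-design conjecture for prime powers\\[4pt]
and for bounded greatest common divisor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
We prove the Ryser--Woodall conjecture for all $\lambda$-designs on $q+1$ points, where $q$ is
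any prime power. We also show that a counterexample with replication numbers $r_1$ and $r_2$ has
fewer than $(g+4)^4/8$ points, where $g=\gcd(r_1-1,r_2-1)$, so that each value of $g$ admits at
most finitely many counterexamples.
\end{abstract}

\section{Introduction}

We first recall what a $\lambda$-design is, and how the known ones are related to symmetric
designs. A fuller account is given in the book of Ionin and Shrikhande \cite{ISbook}.

Let $X$ be a set of $v$ points, and let $\lambda$ be a positive integer. A $\lambda$-design on $X$,
also called a Ryser design, is a family of $v$ subsets $B_1,\ldots,B_v$ of $X$, called blocks,
with the following properties:
\begin{enumerate}
\item $|B_i\cap B_j|=\lambda$ whenever $i\neq j$.
\item $|B_j|>\lambda$ for each $j$.
\item The blocks do not all have the same size.
\end{enumerate}

For example, let $A_1,\ldots,A_v$ be a symmetric design on $X$. That is, each $A_j$ has
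$k$ points and any two of them share $\mu$ points, where $0\leq\mu<k$. Keep the block $A_1$, and
replace each other block $A_j$ by the symmetric difference $A_j\sd A_1$. Any two of the resulting
sets share $k-\mu$ points, and their sizes are $k$ and $2(k-\mu)$. Apart from degenerate cases,
they therefore form a $\lambda$-design with $\lambda=k-\mu$. A $\lambda$-design obtained in this
way is said to be of {\it type 1}. Ryser \cite{Ry} and Woodall \cite{Wo} proposed that there are no others.

\begin{con}\label{con:RW} Every $\lambda$-design is of type 1.
\end{con}

They also proved that for each $\lambda$-design there are integers $r_1>r_2>1$, with $r_1+r_2=v+1$,
such that every point lies in either $r_1$ or $r_2$ blocks. These are the replication numbers of
the design. We write
\[g=\gcd(r_1-1,r_2-1),\]
which is a divisor of $v-1$.

Work on Conjecture \ref{con:RW} has followed two main lines. The first restricts $\lambda$. The case
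$\lambda=1$ is the theorem of de Bruijn and Erd\H{o}s \cite{dBE}. Singhi and Shrikhande \cite{SS}
settled the case where $\lambda$ is a prime, Seress \cite{Se2} the case where it is twice a prime, and
Weisz \cite{We} the cases $\lambda\leq 34$.

The second line restricts $g$ or $v$. Ionin and Shrikhande \cite{IS1,IS2} treated the values
$g\leq 4$, and proved the conjecture for $v=kp+1$ with $p$ prime and $k\leq 4$. Hein and Ionin \cite{HI} and
Fiala \cite{Fi6,Fi8} took up further small values of $g$, one at a time. They obtained the conjecture for $k=6$,
and for $k=5$ and $k=8$ under congruence conditions on $p$. Parulekar and Sane \cite{PS} proved it for $v=2^n+1$.

Our aim is to treat all values of $g$, and all prime powers, by a single argument. We will show
that a $\lambda$-design on $v$ points is of type 1 in each of the following cases:
\begin{enumerate}
\item $v-1$ is a prime power (Corollary \ref{cor:pp}).
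\item $v\geq (g+4)^4/8$ (Theorem \ref{thm:gcd}).
\item $r_1-r_2\leq 2\sqrt v-4$ (Corollary \ref{cor:diff}).
\end{enumerate}
From the second case we deduce that for every $k\not\equiv 2\pmod 4$, the conjecture holds on $kp+1$
points for a positive proportion of the primes $p$ (Corollary \ref{cor:kp}). We do not prove
Conjecture \ref{con:RW} in full, and we will give numerical parameters which our conditions fail to exclude.

Several of our tools are classical, though we put them in a different form. The matrix identities of
Section \ref{sec:basis} go back to Ryser and Woodall. The idea of comparing a second moment with a congruence,
for the number of blocks through two points, belongs to the work of Singhi and Shrikhande \cite{SS} and Seress
\cite{Se1,Se2}. Our parameter $D$ is a residue of one used by Seress. We prove all of this
material in the form we need. The additional step is to play a variance bound, which keeps the residue $D$ small,
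against divisibility conditions which force it to be large.

In Section \ref{sec:basis} we attach an orthogonal basis to a $\lambda$-design, and in Section
\ref{sec:pairs} we use it to study pairs of points. Section \ref{sec:D} introduces $D$ and derives the
conditions it must satisfy. Section \ref{sec:example} illustrates the notation and the limits of the method.
The main results are proved in Section \ref{sec:main}.

\section{An orthogonal basis}\label{sec:basis}

From now on, $\Dd$ is a $\lambda$-design on $X$ with blocks $B_1,\ldots,B_v$. It is convenient to
adjoin the empty set as one more block.

\begin{notn}\label{notn:n} Let $B_0=\emptyset$ and $n_0=\lambda$, and let $n_j=|B_j|-\lambda$ for
$1\leq j\leq v$. Each $n_j$ is a positive integer, and
\begin{equation}\label{eqn:dist}
|B_i\sd B_j|=n_i+n_j\qquad(0\leq i<j\leq v).
\end{equation}
Unless otherwise indicated, sums over $j$ run from $0$ to $v$. Define $\sigma>0$ by
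$\sigma^{-2}=\sum_j 1/n_j$, and let $\omega_j=\sigma^2/n_j$. Thus the $\omega_j$ are positive and have sum $1$.
\end{notn}

\begin{lem}\label{lem:basis} There are a number $\pi\in(0,\frac12]$ with $\pi(1-\pi)=\sigma^2$ and a subset
$E\subseteq X$ with the following property. Let $C_j=B_j\sd E$, and define
$u_j\in\R^{X\cup\{\infty\}}$ by
\[u_j(x)=\begin{cases}1-\pi & \text{if }x\in C_j,\\ -\pi & \text{if }x\in X\setminus C_j,\\
\sigma & \text{if }x=\infty.\end{cases}\]
Then $u_0,\ldots,u_v$ form an orthogonal basis, and $\langle u_j,u_j\rangle=n_j$.
\end{lem}

\begin{proof} Let $b_j\in\R^X$ be the characteristic vector of $B_j$, and let $z=\sum_j\omega_jb_j$.
By (\ref{eqn:dist}), the $b_j$ have the same mutual distances as $v+1$ orthogonal vectors with squared
lengths $n_0,\ldots,n_v$. Inner products between differences of affine combinations of points depend
only on the distances between those points. Computing with the orthogonal vectors, we get
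\[\langle b_i-z,b_j-z\rangle=n_i\delta_{ij}-\omega_in_i-\omega_jn_j+\sum_l\omega_l^2n_l
=n_i\delta_{ij}-\sigma^2.\]
Hence the square matrix $V$ with columns $(b_j-z,\sigma)$ satisfies $V^{\mathsf T}V=\diag(n_j)$, and so
$V\diag(1/n_j)V^{\mathsf T}=I$. The diagonal entry of this equation at $x\in X$ gives
\[\sigma^2=\sum_j\omega_j\bigl(b_j(x)-z(x)\bigr)^2=z(x)\bigl(1-z(x)\bigr).\]
So each $z(x)$ is one of the two roots $\pi\leq 1-\pi$ of the equation $\zeta(1-\zeta)=\sigma^2$. Let $E$ be the
set of points at which $z(x)\neq\pi$. Changing the sign of the rows of $V$ indexed by $E$ preserves inner
products between columns, and turns the columns into the vectors $u_j$.
\end{proof}

\begin{notn}\label{notn:U} Let $U$ be the matrix with columns $u_0,\ldots,u_v$, so that
\begin{equation}\label{eqn:U}
U^{\mathsf T}U=\diag(n_j)\quad\text{and}\quad U\diag(1/n_j)U^{\mathsf T}=I.
\end{equation}
Let $\one$ be the vector which is $1$ on $X$ and $0$ at $\infty$, and let $e$ be the unit vector at $\infty$.
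We put
\[\gamma=1-2\pi,\qquad K_j=|C_j|,\qquad s_j=\langle u_j,\one\rangle=K_j-v\pi.\]
We also put
\[r=r_2,\qquad c=\frac{r_1-1}{g},\qquad d=\frac{r_2-1}{g},\qquad m=c+d.\]
Then $c>d\geq1$ are coprime, $m\geq 3$, $r=dg+1$, and $v=gm+1$.
\end{notn}

\begin{lem}\label{lem:moments} We have $\sum_j\omega_js_j=0$ and $\sum_j\omega_js_j^2=v\sigma^2$.
\end{lem}

\begin{proof} Expanding $\one$ and $e$ in the orthogonal basis gives
\begin{equation}\label{eqn:expand}
\one=\sum_j\frac{s_j}{n_j}u_j\quad\text{and}\quad e=\sum_j\frac{\sigma}{n_j}u_j.
\end{equation}
The two claims now follow from $\langle\one,e\rangle=0$ and $\langle\one,\one\rangle=v$.
\end{proof}

\begin{lem}\label{lem:r} Every point of $X$ lies in exactly $r$ of the sets $C_0,\ldots,C_v$. Moreover,
\[r=(v+1)\pi+\gamma=(v-1)\pi+1,\qquad \pi=\frac dm,\qquad \gamma=\frac{c-d}{m},\]
and for each $j$,
\begin{equation}\label{eqn:n}
n_j=\gamma s_j+(v+1)\sigma^2=\gamma K_j+\pi r.
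\end{equation}
\end{lem}

\begin{proof} The squared length of $u_j$ is
\[n_j=K_j(1-\pi)^2+(v-K_j)\pi^2+\sigma^2=\gamma K_j+v\pi^2+\sigma^2=\gamma s_j+(v+1)\sigma^2.\]
The $n_j$ are not all equal, so $\gamma\neq0$ and $\pi<\frac12$. Combining the last expression with
(\ref{eqn:expand}), we find
\[\sum_ju_j=\gamma\one+(v+1)\sigma e.\]
Thus each point of $X$ lies in exactly $r'=(v+1)\pi+\gamma=(v-1)\pi+1$ of the sets $C_j$. A point outside
$E$ then lies in $r'$ blocks of $\Dd$, and a point of $E$ lies in $v+1-r'$ blocks. Since $r_1+r_2=v+1$ and
$r'<(v+1)/2$, we must have $r'=r_2=r$. Hence $\pi=(r-1)/(v-1)=d/m$. Finally,
$v\pi^2+\sigma^2=\pi r$, which gives the second equality in (\ref{eqn:n}).
\end{proof}

\begin{lem}\label{lem:cong} For all $i$ and $j$, we have
\[K_i\equiv K_j\pmod m,\qquad 2K_j\equiv r\pmod m,\qquad n_i\equiv n_j\pmod{c-d}.\]
\end{lem}

\begin{proof} For $i\neq j$, the equation $\langle u_i,u_j\rangle=0$ says that
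\[|C_i\cap C_j|=\pi(K_i+K_j)-v\pi^2-\sigma^2=\frac dm(K_i+K_j-r).\]
Since $d$ and $m$ are coprime, $K_i+K_j\equiv r\pmod m$. There are at least three indices, so the first
two congruences follow. The third holds because $n_i-n_j=(c-d)(K_i-K_j)/m$ by (\ref{eqn:n}).
\end{proof}

\section{Pairs of points}\label{sec:pairs}

\begin{notn} For $x,y\in X$, let $a_{xy}$ be the number of indices $j\in\{0,\ldots,v\}$ for which $C_j$
contains both $x$ and $y$. In particular, $a_{xx}=r$. Let
\[z_{xy}=a_{xy}-\pi r-\pi\gamma\qquad\text{and}\qquad N=(v+1)\sigma^2.\]
\end{notn}

We will need the entries of $UU^{\mathsf T}$. By Lemma \ref{lem:r}, we have $(v+1)\pi=r-\gamma$, and hence
$N=(1-\pi)(r-\gamma)$. So for $x,y\in X$,
\begin{equation}\label{eqn:entries}
\begin{gathered}
(UU^{\mathsf T})_{xy}=a_{xy}-2\pi r+(v+1)\pi^2=z_{xy},\qquad z_{xx}=N+\gamma^2,\\
(UU^{\mathsf T})_{x\infty}=\sigma\gamma,\qquad (UU^{\mathsf T})_{\infty\infty}=N.
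\end{gathered}
\end{equation}
We will also use the factorization
\begin{equation}\label{eqn:factor}
z_{xy}^2-\gamma^2z_{xy}-\gamma^2\sigma^2=(z_{xy}+\pi\gamma)\bigl(z_{xy}-(1-\pi)\gamma\bigr)
=(a_{xy}-\pi r)(a_{xy}-\pi r-\gamma).
\end{equation}

\begin{lem}\label{lem:second} Summing over ordered pairs of distinct points of $X$, we have
\[\sum_{x\neq y}(a_{xy}-\pi r)(a_{xy}-\pi r-\gamma)=0.\]
\end{lem}

\begin{proof} Since $U$ is square, $UU^{\mathsf T}$ has the same eigenvalues as $U^{\mathsf T}U$, namely the $n_j$.
By (\ref{eqn:n}), the eigenvalues of $UU^{\mathsf T}-NI$ are the numbers $\gamma s_j$. Taking the trace of the
square of this matrix, we obtain from (\ref{eqn:entries})
\[\sum_{x\neq y}z_{xy}^2+v\gamma^4+2v\sigma^2\gamma^2=\gamma^2\sum_js_j^2.\]
We also have
\[\sum_js_j^2=\one^{\mathsf T}UU^{\mathsf T}\one=\sum_{x\neq y}z_{xy}+v(N+\gamma^2).\]
Eliminating $\sum_js_j^2$ gives
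\[\sum_{x\neq y}(z_{xy}^2-\gamma^2z_{xy})=v\gamma^2(N-2\sigma^2)=v(v-1)\gamma^2\sigma^2,\]
and the lemma follows from (\ref{eqn:factor}).
\end{proof}

\begin{lem}\label{lem:between} If $\Dd$ is not of type 1, then there are distinct points $x,y\in X$ with
\[\pi r<a_{xy}<\pi r+\gamma.\]
\end{lem}

\begin{proof} Suppose there is no such pair. Then every term of the sum in Lemma \ref{lem:second} is
nonnegative, and hence zero. Since $0<\gamma<1$, at most one of $\pi r$ and $\pi r+\gamma$ is an integer.
So the numbers $z_{xy}$ with $x\neq y$ have a common value $\zeta$, and $\zeta(\zeta-\gamma^2)=\sigma^2\gamma^2$
by (\ref{eqn:factor}). Let $n=N+\gamma^2-\zeta$. By (\ref{eqn:entries}), the matrix $UU^{\mathsf T}-nI$ has entry
$\zeta$ throughout $X\times X$, entry $\zeta-\gamma^2$ at $(\infty,\infty)$, and entry $\sigma\gamma$ elsewhere.
It therefore has rank one, so $v$ of the numbers $n_0,\ldots,n_v$ are equal to $n$.

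The blocks of $\Dd$ do not all have the same size, so the remaining index is not $0$. We may take it to be $1$.
For $j\in\{0,2,3,\ldots,v\}$, let $A_j=B_j\sd B_1$. By (\ref{eqn:dist}), each of these $v$ sets has $n+n_1$ points,
and $|A_i\sd A_j|=2n$ for $i\neq j$. So any two of them share $n_1$ points, and they form a symmetric design.
Since $B_1=A_0$ and $B_j=A_j\sd A_0$ for $j\geq2$, the design $\Dd$ is of type 1.
\end{proof}

The interval in Lemma \ref{lem:between} has length less than one. We next show that the numbers $a_{xy}$ are
also confined to an arithmetic progression.

\begin{defn}\label{def:h} Let $h=\gcd(\lambda,c-d)$.
\end{defn}

\begin{lem}\label{lem:h} We have $h<m$ and $\gcd(h,m)\leq2$. Also, $h$ divides $r_1$, $r_2$ and $v+1$.
\end{lem}

\begin{proof} The first two claims hold because $h$ divides $c-d$, and $\gcd(c-d,c+d)\leq 2$. Taking $j=0$ in
(\ref{eqn:n}) gives $m\lambda=(c-d)K_0+dr$. Thus $h$ divides $dr$. As $d$ is coprime to $c-d$, it follows that $h$
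divides $r=r_2$. Then $h$ also divides $r_1=r_2+(c-d)g$ and $v+1=r_1+r_2$.
\end{proof}

\begin{lem}\label{lem:ap} If $x$ and $y$ are distinct points of $X$, then
\[a_{xy}\equiv r-\lambda\pmod{(c-d)/h}.\]
\end{lem}

\begin{proof} Let $J$ be the set of indices $j$ for which $C_j$ contains $x$ but not $y$, so that $|J|=r-a_{xy}$.
The product $(u_j(x)-u_j(y))(u_j(x)+\pi)$ is $1$ for $j\in J$ and $0$ otherwise. By the second equation in
(\ref{eqn:U}),
\[\sum_j\frac{u_j(x)^2}{n_j}=1\quad\text{and}\quad
\sum_j\frac{u_j(x)u_j(y)}{n_j}=\sum_j\frac{u_j(x)}{n_j}=\sum_j\frac{u_j(y)}{n_j}=0.\]
Hence $\sum_{j\in J}1/n_j=1$.

Let $w=(c-d)/h$ and $\nu_j=n_j/h$. By Lemma \ref{lem:cong}, each $\nu_j$ is an integer congruent to
$\nu_0=\lambda/h$ modulo $w$. By the definition of $h$, the integer $\nu_0$ is coprime to $w$. Thus we may reduce
the equation
\[\sum_{j\in J}\frac{\nu_0}{\nu_j}=\lambda\]
modulo $w$, and each term on the left becomes $1$. This gives $|J|\equiv\lambda\pmod w$.
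\end{proof}

\section{The parameter $D$}\label{sec:D}

By Lemma \ref{lem:r}, we have $r-v\pi=1-\pi$, so $s_j=(K_j-r)+1-\pi$. By Lemma \ref{lem:cong}, all of the $s_j$
therefore lie in one coset of $m\Z$. We single out the element of that coset nearest to zero. It need not be one of the $s_j$.

\begin{defn}\label{def:D} Let $D$ be the integer such that $D\equiv K_0-r\pmod m$ and
\[-\frac m2<D+1-\pi\leq\frac m2.\]
Let $s=D+1-\pi$, and let $M=\max(|D|,|D+1|)$.
\end{defn}

Since $D<s<D+1$, we have $s\neq0$ and $M<|s|+1$. Lemma \ref{lem:cong} gives $2D+r\equiv0\pmod m$, that is,
\begin{equation}\label{eqn:2D}
2D+1\equiv-dg\pmod m.
\end{equation}
The next lemma bounds $D$ from above in absolute value. It applies to every $\lambda$-design.

\begin{lem}\label{lem:variance} If $0\leq\xi\leq|s|$, then $\xi(m-\xi)<v/4$.
\end{lem}

\begin{proof} Let $s'=s-m$ if $s>0$, and $s'=s+m$ if $s<0$. Then $s$ and $s'$ are consecutive elements of the coset
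containing the $s_j$, so $(s_j-s)(s_j-s')\geq0$ for each $j$. By Lemma \ref{lem:moments},
\[0\leq\sum_j\omega_j(s_j-s)(s_j-s')=v\sigma^2+ss'=v\sigma^2-|s|(m-|s|).\]
Now $\sigma^2=\pi(1-\pi)<\frac14$, so the claim holds for $\xi=|s|$. It follows for smaller $\xi$, because
$\xi(m-\xi)$ is increasing on $[0,m/2]$ and $|s|\leq m/2$.
\end{proof}

\begin{prop}\label{prop:crit} If $\Dd$ is not of type 1, then there is an integer $t$ such that
\[D<\frac{tm}{h}<D+1.\]
Consequently $h\geq3$, $|s|>1$, and $m<hM$.
\end{prop}

\begin{proof} Choose $x$ and $y$ as in Lemma \ref{lem:between}. By Lemma \ref{lem:ap}, there is an integer $t_0$
with $a_{xy}=r-\lambda+t_0\gamma m/h$. By (\ref{eqn:n}), we have $r-\lambda=\pi r-\gamma(K_0-r)$. Therefore
\[\frac{a_{xy}-\pi r}{\gamma}=\frac{t_0m}{h}-(K_0-r),\]
and this number lies strictly between $0$ and $1$. Writing $K_0-r=D+lm$, we may take $t=t_0-lh$.

In particular, $tm/h$ is not an integer, so $h$ does not divide $m$. Since $h$ divides $c-d$, which has the same
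parity as $m$, this rules out $h=1$ and $h=2$. It also shows that $t\neq0$, so
\[1<\frac mh\leq\left|\frac{tm}{h}\right|<M.\]
Thus $m<hM$ and $M\geq2$. The latter means that $D\geq1$ or $D\leq-2$, and in both cases $|s|>1$.
\end{proof}

The inequality $m<hM$ is useful only if $h$ can be bounded. We do this by exhibiting a small nonzero multiple of $h$.

\begin{prop}\label{prop:lower} If $\Dd$ is not of type 1, then $m^2<2M^2(v+1)$.
\end{prop}

\begin{proof} Since $v+1=gm+2$ and $m$ divides $2D+r$, there is an integer $b$ with
\[D(v+1)+r=mb.\]
The left side is $v+1$ times the number $D+r/(v+1)$, which lies strictly between $D$ and $D+1$. Hence
$0<|b|<M(v+1)/m$. By Lemma \ref{lem:h}, $h$ divides $mb$ and $\gcd(h,m)\leq2$, so $h$ divides $2b$. Together with
Proposition \ref{prop:crit}, this gives
\[m<hM\leq2|b|M<\frac{2M^2(v+1)}{m}.\qedhere\]
\end{proof}

\section{Examples}\label{sec:example}

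To illustrate the notation, let $A_1,\ldots,A_7$ be the lines of the Fano plane. Let $B_1=A_1$, and let
$B_j=A_j\sd A_1$ for $j\geq2$. This is a design of type 1 with $\lambda=2$, $r_1=5$ and $r_2=3$. Thus $g=2$, $m=3$ and
$\pi=\gamma=\frac13$. We have $n_1=1$ and $n_j=2$ for the seven other indices, so that $\sum_j1/n_j=\frac92=\sigma^{-2}$.
The set $E$ is $A_1$, and the sets $C_j$ are the seven lines together with the empty set. For distinct points $x$ and $y$, we have
$a_{xy}=1=\pi r$, so every term in Lemma \ref{lem:second} vanishes.

Next, we show that our numerical conditions can be met by parameters which are not of type 1. Take
\[c=6,\qquad d=1,\qquad g=29629,\qquad v=207404,\qquad r=29630.\]
Let $30020$ of the indices have $(K_j,n_j)=(30019,25675)$, and let the other $177385$ have $(K_j,n_j)=(29564,25350)$.
The corresponding values of $s_j$ are $2729/7$ and $-456/7$. The two kinds of index contribute $76/65$ and $2729/390$ to
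$\sum_j1/n_j$, for a total of $49/6=1/(\pi(1-\pi))$. One checks from this that (\ref{eqn:n}) and the conclusions of Lemmas
\ref{lem:moments} and \ref{lem:cong} hold. Here $h=5$ and $D=-3$, and $t=-2$ satisfies the inequality in Proposition
\ref{prop:crit}. We do not know whether a design with these parameters exists.

\section{Designs which must be of type 1}\label{sec:main}

We now combine the bounds of Section \ref{sec:D}. Recall that $v-1=gm$. We first consider the case where one of these two
factors divides the other, since the congruence (\ref{eqn:2D}) is then particularly restrictive.

\begin{thm}\label{thm:divide} If $m$ divides $g$, or if $g$ divides $m$, then $\Dd$ is of type 1.
\end{thm}

\begin{proof} Suppose that $\Dd$ is not of type 1. There are three cases.

\medskip

\noindent{\bf Case (1): $m$ divides $g$.}

By (\ref{eqn:2D}), we have $2D+1=lm$ for some integer $l$. Both $l$ and $m$ are odd. So $c-d$ is odd, and $h$ is odd as well.
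The integer $t$ of Proposition \ref{prop:crit} satisfies $|2tm/h-(2D+1)|<1$. That is,
\[|2t-lh|<\frac hm<1.\]
This is impossible, because $2t-lh$ is an odd integer.

\medskip

\noindent{\bf Case (2): $g=1$.}

By Proposition \ref{prop:crit}, $|s|>1$. Lemma \ref{lem:variance} with $\xi=1$ gives $4(m-1)<v=m+1$, which contradicts $m\geq3$.

\medskip

\noindent{\bf Case (3): $g$ divides $m$, and $1<g<m$.}

By (\ref{eqn:2D}), $g$ divides $2D+1$. Thus $g$ is odd, $g\geq3$, and $|2D+1|\geq g$. Since $2s=2D+1+\gamma$ and $0<\gamma<1$,
we have $|s|>(g-1)/2$. Lemma \ref{lem:variance} with $\xi=(g-1)/2$ gives
\[(g-1)(2m-g+1)<gm+1,\]
or equivalently $m(g-2)<(g-1)^2+1$. As $m\geq2g$, it follows that $g^2-2g-2<0$. This is false for $g\geq3$.
\end{proof}

\begin{cor}\label{cor:pp} If $q$ is a prime power, then every $\lambda$-design on $q+1$ points is of type 1.
\end{cor}

\begin{proof} Since $gm=q$, the numbers $g$ and $m$ are powers of the same prime, so one divides the other.
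\end{proof}

Next, we treat an arbitrary value of $g$.

\begin{thm}\label{thm:gcd} If $v\geq(g+4)^4/8$, then $\Dd$ is of type 1. In particular, for each value of $g$ there are,
up to isomorphism, at most finitely many $\lambda$-designs which are not of type 1.
\end{thm}

\begin{proof} The hypothesis gives $8gm\geq(g+4)^4-8\geq g\bigl((g+2)^2+4\bigr)$, so that
\[\frac m2-\frac{(g+2)^2}{16}\geq\frac14.\]
Let $\xi=(g+2)/4$. Then
\[\xi(m-\xi)=\frac{gm}{4}+\frac m2-\frac{(g+2)^2}{16}\geq\frac{gm+1}{4}=\frac v4.\]
By Lemma \ref{lem:variance}, we must have $|s|<\xi$, and hence $M<(g+6)/4$.

Suppose now that $\Dd$ is not of type 1. Since $v+1=gm+2<(g+1)m$, Proposition \ref{prop:lower} gives
\[m<2M^2(g+1)<\frac{(g+1)(g+6)^2}{8}.\]
Therefore
\[8v=8gm+8<g^4+13g^3+48g^2+36g+8<(g+4)^4,\]
contrary to the hypothesis.
\end{proof}

The same bounds show that the replication numbers of a counterexample cannot be close together.

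\begin{cor}\label{cor:diff} If $r_1-r_2\leq2\sqrt v-4$, then $\Dd$ is of type 1.
\end{cor}

\begin{proof} Since $|s|\leq m/2$, Lemma \ref{lem:variance} gives $s^2\leq|s|(m-|s|)<v/4$. Thus $M<(\sqrt v+2)/2$.
Suppose that $\Dd$ is not of type 1. By Proposition \ref{prop:crit},
\[v-1=gm<ghM\leq g(c-d)M=(r_1-r_2)M.\]
Hence $r_1-r_2>2(v-1)/(\sqrt v+2)>2\sqrt v-4$.
\end{proof}

We end with designs on $kp+1$ points.

\begin{cor}\label{cor:kp} Let $k$ be a positive integer with $k\not\equiv2\pmod4$. Let $p$ be a prime such that
$kp+1\geq(k+4)^4/8$, and such that $kp+2$ has no odd prime factor less than $k$. Then every $\lambda$-design on $kp+1$ points
is of type 1. For each such $k$, these hypotheses hold for a positive proportion of all primes.
\end{cor}

\begin{proof} Let $\Dd$ have $kp+1$ points, so that $gm=kp$. If $p$ divides $m$, then $g\leq k$, and Theorem \ref{thm:gcd}
applies. Otherwise $p$ divides $g$, so $m\leq k$. Suppose in this case that $\Dd$ is not of type 1. By Lemma \ref{lem:h} and
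Proposition \ref{prop:crit}, $h$ is a divisor of $kp+2$ with $3\leq h<k$. The lower bound on $kp+1$ forces $p$ to be odd, so
$kp+2$ is not divisible by $4$. Thus $h$ has an odd prime factor, which divides $kp+2$ and is less than $k$. This is a contradiction.

For the last statement, let $\ell<k$ be an odd prime. If $\ell$ divides $k$, then it never divides $kp+2$. Otherwise, requiring
that $\ell$ not divide $kp+2$ excludes exactly one of the $\ell-1\geq2$ nonzero residue classes of $p$ modulo $\ell$. The claim
follows from the Chinese remainder theorem and the equidistribution of primes among reduced residue classes.
\end{proof}

For instance, Conjecture \ref{con:RW} holds on $7p+1$ points for every prime $p\geq263$ with $p\equiv2\pmod3$ and
$p\not\equiv4\pmod5$.

\end{document}
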